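\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Sh}{\mathrm{Sh}}
\numberwithin{equation}{section}

\begin{document}

\title[Wandering domains and fat boundaries for the secant method]{Wandering domains and basin boundaries of positive measure for the secant method}
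\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the secant method for a polynomial $p$ as a dynamical system $S_p$ on $\R^2$ and on $\C^2$. In every sufficiently large degree we find polynomials, with only real and simple roots, for which $S_p$ has a wandering Fatou component. We find others for which the basins of all the roots have a common boundary of positive area in $\R^2$ and of positive volume in $\C^2$. Both kinds are dense in an open set of real polynomials. Hence the theorems of Sullivan and Barna on Newton's method have no counterpart for the secant method. We also show that every smooth embedding of a disc into the plane is a limit of renormalized iterates of secant maps of polynomials with only real roots.
\end{abstract}

\maketitle

\section{Introduction}

An iterative method for solving $p(x)=0$ is designed to converge when it starts near a solution. It is often started without knowing where the solutions are, and then its success depends on the global dynamics of the iteration. The phase space contains a basin of attraction for each root, and two things can go wrong. The seed may lie in an open set where the method settles into some other behaviour. Or it may lie on the boundary of the basins, where an arbitrarily small error changes the outcome. Fontich, Garijo and Jarque \cite{FGJa} motivate their study of the secant method by the corresponding questions: which other stable behaviours are possible, and whether the boundaries of the basins can have positive measure.

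For Newton's method, one-dimensional dynamics restricts the answers. By Sullivan's theorem \cite{Sul}, every Fatou component is eventually periodic. There may be attracting cycles besides the roots \cite{McM}. However, if all the roots of $p$ are real and simple, Barna's theorem says that almost every real seed converges to a root \cite{Bar,Won}.

The {\it secant method} is the iteration of the two-dimensional rational map
\begin{equation}\label{eq:secant}
S_p(x,y)=\left(y,\ \frac{x\,p(y)-y\,p(x)}{p(y)-p(x)}\right).
\end{equation}
A simple root $\alpha$ gives an attracting fixed point $(\alpha,\alpha)$. Its {\it basin} $\A(\alpha)\subset\C^2$ is the open set of seeds whose orbit avoids the poles of $S_p$ and tends to $(\alpha,\alpha)$. For real $p$ and $\alpha$ we write $\A_\R(\alpha)=\A(\alpha)\cap\R^2$, and we take the boundary of this set in $\R^2$. The {\it Fatou set} consists of the points near which the iterates of $S_p$ are holomorphic maps to $\mathbb P^1\times\mathbb P^1$ and form a normal family. A Fatou component is {\it wandering} if it contains a ball whose forward images lie in pairwise different components.

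The known stable obstructions to convergence are periodic. Bedford and Frigge \cite{BF} and Garijo and Jarque \cite{GJ} found a three-cycle through infinity, attached to a critical point of $p$, which attracts an open set. There can also be attracting four-cycles \cite{GJ}. Similarly, the Weierstrass and Ehrlich--Aberth methods fail to be generally convergent \cite{RSS,GSS}. The boundaries of immediate basins of $S_p$ are described in \cite{GGJ}. In \cite{FGJa,FGJb} the basin of the three-cycle is studied through a model, and its boundary is shown to contain a stable manifold and, in one case, chaotic dynamics. One might still hope that almost every orbit tends to a root or to a cycle, and that the boundaries are negligible, at least under Barna's hypothesis. We show that both hopes fail.

Let $\mathcal R_d$ be the open set of real polynomials of degree $d$ with $d$ distinct real roots. For $d=0$ it consists of the non-zero constants.

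\begin{thmA}
There is an integer $d_0$ such that, for every $d\ge d_0$, there is a non-empty open set $\mathcal U\subset\mathcal R_d$ in which each of the following properties holds on a dense subset.
\begin{enumerate}
\item[(a)] The map $S_p$ has a wandering Fatou component. This component contains an open set of real seeds whose orbits are bounded and tend neither to a root nor to a cycle.
\item[(b)] The set $\bigcap_{p(\alpha)=0}\partial\A_\R(\alpha)$ has positive area in $\R^2$, and the set $\bigcap_{p(\alpha)=0}\partial\A(\alpha)$ has positive volume in $\C^2$.
\end{enumerate}
Moreover, given any $q\in\mathcal R_{d-d_0}$ and any open interval $I$, each of the two properties holds for some $p\in\mathcal R_d$ obtained from $q$ by adding $d_0$ roots in $I$.
\end{thmA}

Part (b) answers the question on the measure of the boundaries. The second theorem concerns the other question. It says that any persistent behaviour of plane diffeomorphisms, such as an attracting invariant curve or a Plykin attractor, occurs for the secant method of a polynomial with only real roots.

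\begin{thmB}
Let $F$ be a $C^\infty$ embedding of the closed unit disc of $\R^2$ into $\R^2$, and let $k\ge1$. There are polynomials $p$ with only real and simple roots, integers $L$ and real polynomial automorphisms $\Xi$ of the plane such that $\Xi\circ S_p^L\circ\Xi^{-1}$ is arbitrarily $C^k$-close to $F$.
\end{thmB}

We do not estimate $d_0$, which comes from Runge's theorem. Low degrees remain open, and we do not claim that the polynomials in Theorem A form sets of positive measure.

Several ideas in the proofs come from earlier work. The first wandering Fatou components for polynomial maps in two variables are those of \cite{ABDPR}. We use the mechanism of Colli and Vargas \cite{CV} and Kiriki and Soma \cite{KS}, a chain of homoclinic tangencies, in the form given by Berger and Biebler \cite{BB}. They realized it in finite-dimensional families and obtained wandering components for H\'enon maps. The choice of scales and the selection of parameters in Section \ref{sec:folds} follow their scheme. For (b) we need more, namely that the returns to the tangencies can be made to imitate a prescribed sequence of quadratic polynomials. We then lose a small amount of measure at each step of an induction, as in the strategy of Buff and Ch\'eritat \cite{BC}. Related non-autonomous examples are in \cite{Com,PW}. Theorem B is a universality statement in the sense of Turaev \cite{Tur}. The four-cycles we start from were classified in \cite{GGJ}. The renormalization of $S_p$ near clusters of real roots, and the way orbits are led from there to every basin, are specific to the secant map.

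The plan is the following. Section \ref{sec:model} introduces a model map with persistent tangencies. Section \ref{sec:renorm} renormalizes the secant map and proves Theorem B, and Section \ref{sec:inside} finds the model inside the secant map. Section \ref{sec:folds} deals with the dynamics near the tangencies. Theorems A(a) and A(b) are proved in Sections \ref{sec:a} and \ref{sec:b}.

\section{Preliminaries: a model map with eight folds}\label{sec:model}

We write $D(c,R)$ for a closed disc in $\C$, and $\D=D(0,1)$. A holomorphic map is {\it real} if it commutes with complex conjugation. Put $\rho=2^{-20}$ and $\tau_*=2^{-22}$. For $\sigma\in[2,2.1]$ and a word $w=e_0\cdots e_{n-1}$ in the letters $\pm1$, let $|w|=n$ and
\[
A^0_w(x)=\sum_{m<n}\frac{e_m}2\sigma^{-m}+\sigma^{-n}x,\qquad
B^0_w(y)=\sum_{m<n}\frac{e_m}2\rho^{\,n-1-m}+\rho^ny .
\]
The first lemma fixes $\sigma$. It will replace Newhouse's gap lemma \cite{New}, in the manner of the recurrent compact sets of \cite{MY}.

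\begin{lemma}\label{lem:rec}
Let $\mathcal L=[-1,1]\times[2^{-23},2^{-21}]$. If $\sigma$ is close enough to $2$, there is a compact set $\mathcal L'\subset\operatorname{int}\mathcal L$ with the following property. For every $(s,\tau)\in\mathcal L$ there are $e=\pm1$ and a word $w$ of length $n\in\{19,20,21\}$ such that
\begin{equation}\label{eq:rec}
\big(\sigma^n(s+e\tau/2-A^0_w(0)),\ \sigma^n\rho\,\tau\big)\in\mathcal L'.
\end{equation}
\end{lemma}

\begin{proof}
By compactness it is enough to reach $\operatorname{int}\mathcal L$ when $\sigma=2$. Choose $n$ with $2^{-23}<2^n\rho\tau<2^{-21}$. Since $0<\tau<2^{1-n}$, one of the points $s\pm\tau/2$ lies in $(-1,1)\setminus2^{1-n}\mathbb Z$. The numbers $A_w^0(0)$ with $|w|=n$ are the odd multiples of $2^{-n}$ in $(-1,1)$, so one of them is at distance less than $2^{-n}$ from that point.
\end{proof}

Fix such a $\sigma\in(2,2.1)$. The discs $D_\pm=D(\pm1/2,1/\sigma)$ leave a real gap contained in $(-1/40,1/40)$. Choose $s_0,\dots,s_8$ in this gap and $0<r<10^{-3}$ so that $D_+$, $D_-$ and the discs $D_j=D(s_j,r)$ are pairwise disjoint. The disc $D_0$ is reserved for Section \ref{sec:inside}. For $\la=(\la_1,\dots,\la_8)\in\D^8$ the {\it model map} is
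\begin{equation}\label{eq:model}
\begin{aligned}
M_\la(x,y)&=\big(\sigma(x\mp\tfrac12),\ \rho y\pm\tfrac12\big)&&\text{on }D_\pm\times\D,\\
M_\la(s_j+r\xi,y)&=\big(\xi^2+\tau_*y+\la_j,\ \tfrac j{40}-4\sigma r\xi\big)&&\text{on }D_j\times\D,\quad 1\le j\le8 .
\end{aligned}
\end{equation}
The first two branches form a horseshoe and the other eight are {\it folds}. The Jacobian is $\sigma\rho$ everywhere.

Enlarge slightly, once and for all, the ten boxes and the polydisc $\D^8$. An {\it $\eta$-perturbation} is a real holomorphic family $F_\la(x,y)$, defined on the enlarged set, with $|F-M|\le\eta$. We take $\eta$ small, and then fix it. In this section and in Sections \ref{sec:folds}--\ref{sec:b}, the constants $C$ and those in $\OO(\cdot)$ are independent of $\eta$, of $F$ and of all words. The estimates hold on slightly larger polydiscs than stated, so Cauchy's inequalities apply to them. We restrict $F_\la$ to a fixed open neighbourhood of the boxes on which it is a local biholomorphism.

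We describe the horseshoe in the implicit form of \cite{PY}. Near $D_e\times\D$, $e=\pm$, the relation $F_\la(x,y)=(x',y')$ can be solved as $x=A_e(x',y)$, $y'=B_e(x',y)$ for $(x',y)\in\D^2$. The functions $A_e$ and $B_e$ are $\OO(\eta)$-close to $A_e^0(x')$ and $B_e^0(y)$.

\begin{lemma}\label{lem:cross}
For every word $w$ of length $n$ and every $(x,y)\in\D^2$ there is a unique orbit segment $(x_m,y_m)_{0\le m\le n}$ in $\D^2$ which follows $w$ and has $y_0=y$, $x_n=x$. The functions $A_w=x_0$ and $B_w=y_n$ are real and holomorphic in $(x,y,\la)$. With $\ell_w=\partial_xA_w(0,0)$ and $\ell'_w=\partial_yB_w(0,0)$ we have:
\begin{enumerate}
\item[(a)] $A_w=A_w^0(x)+\OO(\eta)$ and $B_w=B_w^0(y)+\OO(\eta)$.
\item[(b)] $\partial_xA_w=\ell_w(1+\OO(\eta))$ and $\partial_yB_w=\ell'_w(1+\OO(\eta))$.
\item[(c)] $\ell_{ww'}=\ell_w\ell_{w'}(1+\OO(\eta))$, and likewise for $\ell'$.
\end{enumerate}
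In particular $\log(\sigma^n\ell_w)=\OO(\eta n)$, $\ 2.2^{-n}\le|\ell_w|\le2^{-n}$ and $0<|\ell_w'|\le2^{-19n}$. For real $\la$, both $\ell_w$ and $\ell_w'$ are positive.
\end{lemma}

\begin{proof}
The segment solves $x_m=A_{e_m}(x_{m+1},y_m)$, $y_{m+1}=B_{e_m}(x_{m+1},y_m)$. The right-hand side of this system is a contraction of ratio $2/3$ of $\D^{2n}$ in the maximum norm, and it is $\OO(\eta)$-close to that of the model. This gives the first assertions and (a). It is also a uniform contraction when the $m$-th coordinates are measured in units of $\varpi_m=(2/3)^m+(2/3)^{n-m}$. So a change of $(x,y)$ moves $(x_m,y_m)$ by $\OO(\varpi_m)$.

Differentiate the system with respect to $x$ and write $\dot y_m=t_m\dot x_m$ and $\dot x_m=\mu_m\dot x_{m+1}$. Then $t_0=0$ and
\[
\mu_m=\frac{\partial_xA_{e_m}}{1-t_m\,\partial_yA_{e_m}},\qquad
t_{m+1}=\partial_xB_{e_m}+\mu_mt_m\,\partial_yB_{e_m}.
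\]
Hence $t_m=\OO(\eta)$, $\mu_m=\sigma^{-1}+\OO(\eta)$ and $\partial_xA_w=\prod\mu_m$. The second derivatives of $A_e$ and $B_e$ are $\OO(\eta)$, and the recursion for $t_m$ contracts by a factor less than $1/2$. So a change of $(x,y)$, or a change of $t_0$ by $\OO(\eta)$, changes $\mu_m$ by $\OO(\eta\varpi_m)$. Since $\sum\varpi_m\le6$, this proves (b) and (c) for $A$. The proof for $B$ is symmetric.
\end{proof}

The graphs $x=\lim A_{+^n}(0,y)$ and $y=\lim B_{+^n}(x,0)$ over $\D$ are the local stable and unstable manifolds $W^s_\loc$ and $W^u_\loc$ of a saddle fixed point $P_*$. Let $W^s_\la$ be the set of points which reach $W^s_\loc$ without leaving the domain of $F_\la$. The iterates are local biholomorphisms. So, for an open set $V$, the conditions $V\cap W^s_\la\ne\emptyset$ and $V\cap W^s_\la\cap\R^2\neq\emptyset$ are open in the real parameter $\la$.

Write $F_\la(s_j+r\xi,y)=(X_j(\xi,y),Y_j(\xi,y))$. For words $u,v$, possibly empty, and $\xi,x,y\in\D$, put
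\[
\Delta^j_{u,v}(\xi,x,y)=X_j(\xi,\hat y)-A_v\big(x,Y_j(\xi,\hat y)\big),\qquad \hat y=B_u(s_j+r\xi,y).
\]
This function vanishes exactly when an orbit starts at height $y$, follows $u$, goes through the $j$-th fold at $\xi$, follows $v$ and ends at abscissa $x$. By Lemma \ref{lem:cross},
\begin{equation}\label{eq:Delta}
\begin{gathered}
\Delta^j_{u,v}=\xi^2+\la_j+\tau_*B_u^0(y)-A_v^0(x)+\OO(\eta),\\
\partial_x\Delta^j_{u,v}=-\ell_v(1+\OO(\eta)),\qquad
\partial_y\Delta^j_{u,v}=\tau_*\ell'_u(1+\OO(\eta)).
\end{gathered}
\end{equation}
Splitting the orbit segments, we also get
\begin{equation}\label{eq:concat}
\Delta^j_{u'u,vv'}(\xi,x,y)=\Delta^j_{u,v}(\xi,\tilde x,\tilde y),\qquad
\tilde x=A^0_{v'}(x)+\OO(\eta),\quad\tilde y=B^0_{u'}(y)+\OO(\eta),
\end{equation}
with $\tilde x,\tilde y\in\D$. For real $\la$ let $\delta^j_{u,v}=\min_{\xi\in[-1,1]}\Delta^j_{u,v}(\xi,0,0)$. The next lemma says that every fold has a tangency for every real parameter near $0$.

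\begin{lemma}\label{lem:tangency}
For all $\la\in[-1/2,1/2]^8$, $1\le j\le 8$ and $n\ge1$ there are words $u,v$ of length $n$ with $|\delta^j_{u,v}|\le C2^{-n}$.
\end{lemma}

\begin{proof}
Attach to $(u,v)$ the point $(s,\tau)=(\delta^j_{u,v}/\ell_v,\ \tau_*\ell'_u/\ell_v)$. For the empty words it lies in $\mathcal L$. Suppose that it lies in $\mathcal L$, and take $e$ and $w$ from Lemma \ref{lem:rec}. By \eqref{eq:Delta}, \eqref{eq:concat} and Lemma \ref{lem:cross}(c), the point attached to $(eu,vw)$ is $\OO(\eta)$-close to \eqref{eq:rec}, so it lies in $\mathcal L$ too. After $n$ steps we have words of length at least $n$ with $|\delta^j_{u,v}|\le\ell_v\le2^{-n}$. Keep the last $n$ letters of $u$ and the first $n$ letters of $v$. By \eqref{eq:Delta} and \eqref{eq:concat} this changes $\delta^j_{u,v}$ by $\OO(2^{-n})$.
\end{proof}

\section{Proof of Theorem B: Renormalization of the secant map}\label{sec:renorm}

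We first find a class of limits of iterates of secant maps, and then show that this class is large. A {\it step} is a map
\[
\Sigma_{\theta,G}(Z,W)=(Z',\ W+\theta Z'),\qquad Z'=W+G(Z),\qquad G(Z)=\kappa Z^2+\mu Z+\nu(\la),
\]
where $\kappa\le0$, $\mu\in\R$ and $\nu$ is a real affine function of $\la\in\C^8$. Let $\phi=(1+\sqrt5)/2$. Put $\theta_j=-1-\phi^2$ for odd $j$ and $\theta_j=-1-\phi^{-2}$ for even $j$. A {\it chain} of length $L\in4\mathbb N$ is a composition
\[
\F_\la=\Sigma_{\theta_L,G_{L-1}}\circ\dots\circ\Sigma_{\theta_1,G_0}.
\]
It is {\it strict} if all the leading coefficients $\kappa_j$ are negative.

\begin{proposition}\label{prop:real}
Let $\F_\la$ be a chain of length $L$, let $q\in\mathcal R_k$ for some $k\ge0$, and let $I$ be an open interval. There are real polynomials $p_\la=q\tilde p_\la$, affine in $\la$, and real polynomial automorphisms $\Xi_\la$, polynomial in $\la$, with the following properties. For $\la\in[-1,1]^8$ we have $p_\la\in\mathcal R_{k+3L}$, and the roots of $\tilde p_\la$ lie in $I$. The map $\Xi_\la\circ S_{p_\la}^L\circ\Xi_\la^{-1}$ is as close as we wish to $\F_\la$ on any given compact subset of $\C^2\times\C^8$.
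\end{proposition}

\begin{proof}
We may assume that the chain is strict and that $q$ has no zero in $I$. Indices are taken modulo $L$, except those of orbits.

\smallskip\noindent{\bf The periodic orbit.}
Consecutive points of a secant orbit satisfy
\begin{equation}\label{eq:ratio}
\frac{p(x_j)}{p(x_{j-1})}=\frac{x_j-x_{j+1}}{x_{j-1}-x_{j+1}} .
\end{equation}
For real numbers $a_0,\dots,a_{L-1}$ put
\[
\Pi=\prod_j\frac{a_j-a_{j+1}}{a_{j-1}-a_{j+1}},\qquad
k_j=\frac1{a_{j-2}-a_j}-\frac1{a_{j-1}-a_j},\qquad
k'_j=\frac1{a_j-a_{j+2}}-\frac1{a_j-a_{j+1}} .
\]
Start with the points $0,\ 2+\sqrt5,\ 1,\ -1$, repeated $L/4$ times and sent into $I$ by an affine map. A computation gives $\Pi=1$ and $k_j'/k_j-1=\theta_j$. Moreover $\partial\log\Pi/\partial a_j=k_j-k_j'\ne0$ for every $j$. So near this point the hypersurface $\Pi=1$ is smooth, and it is contained in no hyperplane $a_i=a_j$. We can therefore make the $a_j$ pairwise distinct by an arbitrarily small move, keeping $\Pi=1$. Replace $\theta_j$ by the new value of $k_j'/k_j-1$; this changes the chain arbitrarily little. Since $\Pi=1$, there are non-zero numbers $h_j$ with $h_j/h_{j-1}=(a_j-a_{j+1})/(a_{j-1}-a_{j+1})$.

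\smallskip\noindent{\bf The polynomial.}
Let $g_j(z)=G_j(k_jz)+z/(a_j-a_{j+2})$ and
\[
p_\circ(x)=\delta^{-1}q(x)\prod_j(x-a_j)^2(x-b_j),\qquad b_j=a_j-\delta\beta_j .
\]
As $\delta\to0$, the coefficient of $(x-a_j)^2$ in the expansion of $p_\circ$ at $a_j$ tends to $\beta_jq(a_j)\prod_{i\ne j}(a_j-a_i)^3$. Choose $\beta_j$ so that this limit is $h_j\kappa_jk_j^2$. Fix a small $\delta$, and change $\kappa_j$ slightly so that the coefficient is exactly $h_j\kappa_jk_j^2$.

For $\eps>0$ let $H$ be the polynomial of degree less than $2L$ with
\[
(qH)(a_j)=h_j(1+\eps g_j(0)),\qquad (qH)'(a_j)=h_jg_j'(0),
\]
and put $p_\la=p_\circ+\eps qH$. This is affine in $\la$. Since $\kappa_j<0$, for real $\la$ and small $\eps$ the double root $a_j$ splits into two simple real roots. The simple roots $b_j$ persist, and $q$ divides $p_\la$. This gives the assertions on the roots. For bounded $\eps z$ we have
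\begin{equation}\label{eq:omega}
p_\la(a_j+\eps z)=\eps h_j\big(1+\eps\,\omega_j(z)\big),\qquad\omega_j(z)=g_j(z)+\OO\big(\eps(1+|z|^3)\big).
\end{equation}

\smallskip\noindent{\bf The limit.}
Write $x_j=a_j+\eps z_j$ and assume $|z_{j-1}|,|z_j|\le\eps^{-2/5}$. By \eqref{eq:ratio}, $x_{j+1}$ is a holomorphic function of $(x_{j-1},x_j,\eps\omega_{j-1},\eps\omega_j)$ which takes the value $a_{j+1}$ at $(a_{j-1},a_j,0,0)$. To first order, the logarithm of \eqref{eq:ratio} reads
\[
\omega_j-\omega_{j-1}=\frac{z_j-z_{j+1}}{a_j-a_{j+1}}-\frac{z_{j-1}-z_{j+1}}{a_{j-1}-a_{j+1}} .
\]
Therefore
\begin{equation}\label{eq:zrec}
k_{j+1}z_{j+1}=G_j(k_jz_j)+k_j'z_j-G_{j-1}(k_{j-1}z_{j-1})+\OO\big(\eps(1+|z_{j-1}|^4+|z_j|^4)\big).
\end{equation}
Put $Z_j=k_jz_j$ and $W_j=Z_{j+1}-G_j(Z_j)$. The map $(x_j,x_{j+1})\mapsto(Z_j,W_j)$ is a polynomial automorphism. Without the error term, \eqref{eq:zrec} says that $W_j=W_{j-1}+\theta_jZ_j$, that is, $(Z_j,W_j)=\Sigma_{\theta_j,G_{j-1}}(Z_{j-1},W_{j-1})$. Take $\Xi_\la(x_0,x_1)=(Z_0,W_0)$ and let $\eps\to0$.
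\end{proof}

Let $\mathcal S$ be the closure of the set of chains for locally uniform convergence on $\C^2\times\C^8$. It is closed under composition. Write $\Sh_f(x,y)=(x,y+f(x))$.

\begin{lemma}\label{lem:shears}
Every element of $GL_2(\R)$ is a chain in which all the $G_j$ are linear. The set $\mathcal S$ contains the invertible real affine maps, the maps $(x+tx^2,y)$ with $t\in\R$, and the shears $\Sh_f$ with $f=f_0+\sum\la_jf_j$, where the $f_j$ are real polynomials.
\end{lemma}

\begin{proof}
For $G(Z)=tZ$ the step has the matrix
\[
E_\theta(t)=\begin{pmatrix}t&1\\\theta t&1+\theta\end{pmatrix}.
\]
The product $E_{\theta_2}(-\phi)E_{\theta_1}(\phi^{-1})$ has trace $0$ and determinant $-1$, so its square is the identity. This writes the identity as a chain of length four. If we replace $G_0$ by $\phi^{-1}g$ in this chain, we obtain the map $(g(x),y)$, for any $g$ of the form allowed for $G$. If instead we multiply $G_1$ by $s$, we obtain $E^{-1}\operatorname{diag}(s,1)E$, where $E=E_{\theta_1}(\phi^{-1})$.

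Let $J=\operatorname{diag}(1,0)$. The off-diagonal entries of $E^{-1}JE$ are $(1+\theta_1)\phi$ and $-\theta_1/\phi$, and neither vanishes. So $J$ and $E^{-1}JE$ generate the Lie algebra $\mathfrak{gl}_2(\R)$. Hence the two groups $\{\operatorname{diag}(s,1)\}_{s\ne0}$ and $\{E^{-1}\operatorname{diag}(s,1)E\}_{s\ne0}$ generate $GL_2(\R)$. Conjugating the maps $(g(x),y)$ by linear maps, we get all real translations and the maps $(x+tx^2,y)$.

Finally, for $\psi=-x^2$ or $\psi=\la_j$, the map $(x+\delta\psi,y)$ with $\delta>0$ is a chain, and
\[
\Sh_{-f/\delta}\circ(x+\delta\psi,\,y)\circ\Sh_{f/\delta}\longrightarrow\Sh_{-\psi f'}\qquad(\delta\to0).
\]
The first choice of $\psi$ gives all real polynomial shears, by induction on the degree. The second then gives the terms with $\la_j$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We argue as in Anders\'en--Lempert theory \cite{AL}. Call a real polynomial vector field $V$ {\it reachable} if there are maps $A_t\in\mathcal S$, polynomial in $t\in\R$, with $A_t=\mathrm{id}+tV+\OO(t^2)$. Reachable fields form a vector space, which is invariant under conjugation by linear maps and shears. It contains the Hamiltonian fields of the powers of linear forms, and hence all divergence-free fields. It contains $x^2\partial_x$. The conjugates of this field have divergences which include $2(l_1+l_2^m)$ for all independent linear forms $l_1,l_2$ and all $m\ge0$, and these functions span all polynomials. So every real polynomial field is reachable.

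Up to a reflection, $F$ is the time-one map of a smooth time-dependent vector field. So it is a $C^k$ limit of finite compositions of flows of polynomial fields. By the convergence of Euler's method, each such flow is the limit of $(A_{t/m})^m$ on a complex neighbourhood of the compact set where it is applied. Thus $F$ is a $C^k$ limit of chains, and Proposition \ref{prop:real} ends the proof.
\end{proof}

\section{The model inside the secant map}\label{sec:inside}

We now realize a perturbation of the model by a secant map, in such a way that the unstable manifold of $P_*$ visits every basin. For this we add an {\it exit box} $D_0\times\D$ to the model, on which
\[
M_\la(x,y)=(R+x-s_0,\ \sigma\rho y).
\]
The number $R>0$ will be chosen below.

\begin{lemma}\label{lem:runge}
On the eleven slightly enlarged boxes, and for $\la$ near $\D^8$, the map $M_\la$ is a uniform limit of elements of $\mathcal S$.
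\end{lemma}

\begin{proof}
Number the boxes by $i=1,\dots,11$. On the $i$-th box, $M_\la$ is the map $(x,\sigma\rho y)$, followed by a composition of real horizontal and vertical shears, followed by the translation $(\la_j,0)$ if the box is the $j$-th fold. By inserting trivial shears we may assume that all boxes use the same number of shears, alternately vertical and horizontal.

We use {\it piecewise} shears, whose function is a real polynomial on each of finitely many disjoint discs with real centres. Let $R'$ be large. The $x$-projections of the boxes lie in disjoint discs, so after $(x,\sigma\rho y)$ a vertical piecewise shear can move the $i$-th box by $(0,iR')$. A horizontal one then moves it by $(iR',0)$. Now the pieces are far apart in both coordinates. So piecewise shears can apply to each piece its own list of shears, conjugated by the translation $(iR',iR')$. Next, a vertical piecewise shear removes the vertical displacement. By \eqref{eq:model} the $y$-projections now lie in disjoint discs. A last horizontal piecewise shear removes the horizontal displacement and adds $\la_j$ on the $j$-th fold.

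The function of the last shear is $f_0+\sum\la_jf_j$ with $f_j$ piecewise constant. By Runge's theorem all the piecewise functions are uniform limits of real polynomials on slightly larger discs. Lemma \ref{lem:shears} ends the proof.
\end{proof}

\begin{proposition}\label{prop:inside}
There is $L$ such that, for every $q$ and $I$, one can choose $p_\la$ and $\Xi_\la$ with the algebraic properties in Proposition \ref{prop:real} so that:
\begin{enumerate}
\item[(a)] $F_\la=\Xi_\la\circ S^L_{p_\la}\circ\Xi_\la^{-1}$ is an $\eta/2$-perturbation of the model.
\item[(b)] For $\la=0$, the curve $W^u_\loc\cap\R^2$ meets $\Xi_0(\A_\R(\alpha))$ for every root $\alpha$ of $p_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first build a chain under which the exit box escapes to infinity. Then we follow the escaping orbits under the secant map itself.

\smallskip\noindent{\bf The chain.}
Let $\mathcal C_\varrho=\{(Z,W)\in\R^2\mid |Z|\ge\varrho,\ |W|\le10|Z|\}$. Consider finitely many steps with $\kappa<0$, at $\la=0$. Since $|\theta_j|<4$, for large $\varrho$ each of them sends $\mathcal C_\varrho$ into itself, with $|Z'|\ge cZ^2\ge2|Z|$ for some $c>0$. The same holds after small changes of the coefficients. We call such a $\varrho$ an {\it escape radius} for these steps.

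Write $2^{\pm1}\mathrm{id}$ as chains by Lemma \ref{lem:shears}, and add $-Z^2$ to each $G_j$. This gives strict chains $\T_\pm$ which fix the origin with derivative $2^{\pm1}\mathrm{id}$. Summing the quadratic errors along the orbit, we get
\[
\|\T_+^m\circ\T_-^m(v)-v\|\le C\|v\|^2
\]
for all small $v\in\C^2$ and all $m$. Fix $\delta'>0$ such that $v\mapsto\T_+^m\T_-^m(\delta'v)/\delta'$ is $\eta/8$-close to the identity on $\|v\|\le10$, for all $m$.

Let $\varrho_0$ be an escape radius for the steps of $\T_\pm$, and let $R=2\varrho_0/\delta'+2$. By Lemma \ref{lem:runge} there is a strict chain $\F'$ such that $\F'(\delta'v)/\delta'$ is $\eta/8$-close to $M_\la(v)$ on the eleven boxes. In this rescaled picture, $\F'$ sends the real part of the exit box into the interior of $\mathcal C_{\varrho_0}$. Let $\varrho_1$ be an escape radius for the steps of $\T_\pm$ and $\F'$ together. It does not depend on $m$. So for large $m$ the chain $\F=\T_+^m\circ\T_-^m\circ\F'$ sends the real exit box into the interior of $\mathcal C_{\varrho_1}$. Fix such an $m$ and let $L$ be the length of $\F$. It does not depend on $q$ or $I$.

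Apply Proposition \ref{prop:real} to $\F$, and divide its chart by $\delta'$. This gives (a). The small changes of coefficients made in that proof preserve the escape of the exit box.

\smallskip\noindent{\bf Leaving the periodic orbit.}
We keep the notation of the proof of Proposition \ref{prop:real}, with $\la=0$ and $p=p_0$. Only $\eps$ varies now, and constants are independent of it. Put $T=\eps^{-2/5}$. By \eqref{eq:zrec} there is $\varrho_2$ such that, for small $\eps$,
\begin{equation}\label{eq:escape}
\varrho_2\le|z_j|\le T,\quad|z_{j-1}|\le|z_j|^{2/3}\quad\Longrightarrow\quad |z_j|^{3/2}\le cz_j^2\le|z_{j+1}|\le Cz_j^2 .
\end{equation}
Let $\Gamma$ be the arc of $W^u_\loc\cap\R^2$ from $P_*$ to the point with abscissa $s_0$. Along the orbit of $P_*$ the $z_j$ are bounded. The other endpoint is in the exit box. By the escape property of $\F$, after a bounded number of steps it satisfies the hypothesis of \eqref{eq:escape}. So it reaches $|z_j|\ge T$ in $\OO(\log(1/\eps))$ steps.

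Let $n$ be the first time at which $|z_n|\ge T$ somewhere on $\Gamma$, and cut $\Gamma$ at the first point where $|z_n|=T$. Then $n=\OO(\log(1/\eps))$, and $|z_j|\le T$ on $\Gamma$ for all $j\le n$. By \eqref{eq:ratio} and \eqref{eq:omega},
\[
\frac{1+\eps\omega_j(z_j)}{1+\eps\omega_{j-1}(z_{j-1})}=1+\OO(\eps T),\qquad1\le j\le n-1 .
\]
Multiplying these relations gives $\omega_{n-1}(z_{n-1})=\OO(nT)$. Thus $z_{n-1}^2=\OO(nT)$, and so $|z_{n-1}|\le T^{2/3}$. By \eqref{eq:zrec} and \eqref{eq:escape}, $|z_{n+1}|\le CT^2$ on $\Gamma$, and $|z_{n+1}|\ge cT^2$ at its new endpoint.

Consequently, along $\Gamma$ we have $x_n=a_n+o(1)$, $x_{n+1}=a_{n+1}+o(1)$ and $p(x_n)=\eps h_n(1+o(1))$. On the other hand, $1+\eps\omega_{n+1}(z_{n+1})$ goes from $1+o(1)$ to a value below $-c\eps^{-3/5}$. Hence, for small $\eps$, the ratio $t=p(x_{n+1})/p(x_n)$ runs through any given compact subinterval of $\{|t|<|h_{n+1}/h_n|\}$.

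\smallskip\noindent{\bf Reaching every root.}
By \eqref{eq:ratio} we have $x_{n+2}=(x_{n+1}-tx_n)/(1-t)$. The function $t\mapsto(a_{n+1}-ta_n)/(1-t)$ takes the value $b_{n+1}$ at some $t\ne0$. This $t$ is as small as we like, because $b_{n+1}$ was chosen close to $a_{n+1}$. Since $b_{n+1}$ is a simple root of $p_\circ$, there is a subarc $\Gamma'\subset\Gamma$ such that:
\begin{itemize}
\item on $\Gamma'$, $t$ stays in a fixed compact subset of $(-1,1)\setminus\{0\}$;
\item at the two ends of $\Gamma'$, $p(x_{n+2})$ has opposite signs and modulus at least $c$.
\end{itemize}
On $\Gamma'$ we have $c\eps\le|p(x_{n+1})|\le C\eps$. So $x_{n+1}-a_{n+1}=\OO(\sqrt\eps)$, by \eqref{eq:omega}. At such distances from $a_{n+1}$ we have $p'=\OO(\sqrt\eps)$. Therefore $|x_{n+1}-\alpha|\ge c\sqrt\eps$ on $\Gamma'$, for every root $\alpha$. It follows that the function
\[
p(x_{n+2})(x_{n+1}-\alpha)-p(x_{n+1})(x_{n+2}-\alpha)
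\]
changes sign on $\Gamma'$, since its second term is $\OO(\eps)$. Consider a zero of this function. There $p(x_{n+2})\ne p(x_{n+1})$, because $p(x_{n+1})\ne0$ and $x_{n+2}\ne x_{n+1}$. So $x_{n+3}$ is defined and equals $\alpha$. If $p(x_{n+2})=0$, then also $x_{n+2}=\alpha$. Otherwise $x_{n+4}=\alpha$. In both cases the orbit lands on $(\alpha,\alpha)$, which proves (b).
\end{proof}

We put $d_0=3L$ and $d=\deg q+d_0$. The basins are open and $W^u_\loc$ varies continuously. So $p_0$ has an open neighbourhood $\mathcal U\subset\mathcal R_d$ such that, for every $p\in\mathcal U$, the family
\begin{equation}\label{eq:family}
F_\la=\Xi_\la\circ S^L_{p+p_\la-p_0}\circ\Xi_\la^{-1}
\end{equation}
is an $\eta$-perturbation, and the conclusion of Proposition \ref{prop:inside}(b) holds for all small real $\la$.

{\it To prove Theorem A it is enough to find, in each family \eqref{eq:family}, arbitrarily small real parameters which satisfy {\rm(a)}, and others which satisfy {\rm(b)}.} The last sentence of the theorem is the case $p=p_0$. From now on we fix such a family and work in the chart $\Xi_\la$.

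\begin{lemma}\label{lem:boundary}
For small real $\la$ and every root $\alpha$, we have $W^s_\la\subset\partial\A(\alpha)$ and $W^s_\la\cap\R^2\subset\partial\A_\R(\alpha)$.
\end{lemma}

\begin{proof}
Points of $W^s_\la$ tend to a non-trivial cycle of the secant map, so they are not in $\A(\alpha)$. Let $(x^*,y^*)\in W^u_\loc\cap\A_\R(\alpha)$ and $y\in\D$. The points $(A_{+^n}(x^*,y),y)$ tend to the point of $W^s_\loc$ at height $y$, and they are real if $y$ is real. Their $n$-th images $(x^*,B_{+^n}(x^*,y))$ tend to $(x^*,y^*)$, so they belong to $\A(\alpha)$ for large $n$. This proves the inclusions for $W^s_\loc$. They extend to $W^s_\la$ because $F_\la$ is a real local biholomorphism.
\end{proof}

\section{Dynamics near the folds}\label{sec:folds}

We let an orbit visit the eight folds cyclically, with longer and longer excursions to the horseshoe in between. We show that the parameter can be chosen so that the rescaled $i$-th return is very close to a prescribed polynomial $z^2+c_i$. Let $j(i)\in\{1,\dots,8\}$ be congruent to $i$ modulo $8$, and put
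\[
N_i=(3/2)^i,\qquad n_i=\lfloor N_i/6\rfloor,\qquad\eps_i=2^{-N_i/10}.
\]
A {\it control} is a real sequence $\cc=(c_i)_{i\ge i_0}$ with $|c_i|\le5^i$. The index $i_0$ is as large as needed.

\begin{proposition}\label{prop:control}
To every control one can attach a real parameter $\la(\cc)$ with $|\la(\cc)|\le\eps_{i_0}$ and, for each $i\ge i_0$, a word $u_i$ of length $n_i$, a word $w_i$ ending in $u_{i+1}$, a real point $x_i\in D_{j(i)}$ and a number $\ga_i\in[2^{-N_i},3\cdot2^{-N_i}]$, with the properties below. For $\la=\la(\cc)$ let
\[
\HH_i=\{(x,B_{u_i}(x,y))\mid(x,y)\in\D^2\},\qquad z_i(x,y)=\frac{x-x_i}{r\ga_i}.
\]
\begin{enumerate}
\item[(a)] Let $P\in\HH_i$, and assume that $z=z_i(P)$ satisfies $r\ga_{i+1}|z|^2\le1/2$. Then the orbit of $P$ goes through the fold $j(i)$, follows $w_i$ and arrives at a point $P'\in\HH_{i+1}$ with
\[
|z_{i+1}(P')-z^2-c_i|\le C\big(\eps_i+\eta r\ga_{i+1}|z|^2\big)\big(1+|z|^2+|c_i|\big).
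\]
\item[(b)] If two controls agree for $i\le n$, then they have the same $u_i$, $w_{i-1}$ and $\ga_i$ for $i\le n$. Their parameters, and their points $x_i$ for $i\le n$, differ by at most $\eps_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We proceed by stages $n\ge i_0$. At stage $n$ we have words $u_i,v_i$ of length $n_i$ for $i\le n$, and words $w_i=v_i\,{+^{m_i}}\,u_{i+1}$ for $i<n$.

\smallskip\noindent{\bf The critical points.}
Put $\Delta_i(\xi,x)=\Delta^{j(i)}_{u_i,w_i}(\xi,x,0)$ for $i<n$. For $i=n$ use the same formula with $v_n$ in place of $w_n$. Set $x_{n+1}=0$ and go backwards. By \eqref{eq:Delta}, $\Delta_i(\cdot,x_{i+1})$ has a unique critical point $\xi_i$ in $|\xi|\le1/2$, and $\xi_i=\OO(\eta)$. Let $x_i=s_{j(i)}+r\xi_i$, and define, at the point $(\xi_i,x_{i+1})$,
\[
E_i=\Delta_i,\qquad Q_i=\tfrac12\partial_\xi^2\Delta_i,\qquad\Lambda_i=-r\,\partial_x\Delta_i .
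\]
These are real holomorphic functions of $\la$. We add a superscript $(n)$ to show the stage. By \eqref{eq:Delta},
\begin{equation}\label{eq:EQL}
E_i=\la_{j(i)}+\mathrm{const}+\OO(\eta),\qquad Q_i=1+\OO(\eta),\qquad\Lambda_i=r\ell_{w_i}(1+\OO(\eta))\quad(i<n).
\end{equation}
By Cauchy's inequalities, $x_i$, $E_i$ and $Q_i$ are $C$-Lipschitz in $\la$, and $\log\Lambda_i$ is $C|w_i|$-Lipschitz.

When we pass from stage $n$ to stage $n+1$, the word $v_n$ is extended. By \eqref{eq:Delta} and \eqref{eq:concat} this changes $\Delta_n$ by $\OO(2^{-n_n})$, uniformly in $\xi$. For $i<n$, a change $\delta$ of $x_{i+1}$ changes $\Delta_i(\cdot,x_{i+1})$ by $\OO(2^{-|w_i|}\delta)$. It therefore changes $x_i,E_i,Q_i$ by at most $\delta$, and $\log\Lambda_i$ by $\OO(\delta)$. Thus
\begin{equation}\label{eq:stage}
x_i,\ E_i,\ Q_i\ \ (i\le n)\ \text{ and }\ \log\Lambda_i\ \ (i<n)\ \text{ change by }\OO(2^{-n_n}).
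\end{equation}

\smallskip\noindent{\bf The selection of the parameter.}
Start with $\la^{(i_0-1)}=0$ and $\ga_{i_0}=2^{-N_{i_0}}$. At stage $n$, choose $u_n$ and $v_n$ by Lemma \ref{lem:tangency} at the parameter $\la^{(n-1)}$, so that $E_n^{(n)}(\la^{(n-1)})=\OO(2^{-n_n})$. Let $\bar Q_n=Q_n^{(n)}(\la^{(n-1)})$. If $n>i_0$, choose $m_{n-1}\geq0$ so that
\[
\ga_n:=\frac{\bar Q_{n-1}\,\ga_{n-1}^2}{\Lambda^{(n)}_{n-1}(\la^{(n-1)})}\in[2^{-N_n},3\cdot2^{-N_n}].
\]
This is possible. For $m_{n-1}=0$ the quotient is at most $C\,4^{-N_{n-1}}\,2.2^{5N_{n-1}/12}$, which is less than $2^{-N_n}$ because $\frac5{12}\log_22.2<\frac12$. Each further letter $+$ multiplies it by $\sigma(1+\OO(\eta))\in(3/2,3)$. Note also that $|w_{n-1}|\le N_{n-1}$, since $\ell_{w_{n-1}}$ is comparable to $2^{-N_{n-1}/2}$.

Now define $\la^{(n)}$ by the equations
\begin{equation}\label{eq:solve}
E_i^{(n)}(\la)=\bar Q_i\ga_i^2c_i,\qquad\max(i_0,n-7)\le i\le n .
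\end{equation}
In the first stages there are fewer than eight equations, and we freeze the unused coordinates of $\la$. The indices $j(i)$ in \eqref{eq:solve} are distinct. So, by \eqref{eq:EQL}, the left-hand side is $\OO(\eta)$-close in $C^1$ to a translation, after a permutation of the coordinates. At $\la^{(n-1)}$ the equations with $i<n$ hold up to $\OO(2^{-n_{n-1}})$, by \eqref{eq:stage}. The one with $i=n$ holds up to $\OO(2^{-n_n})$. Hence there is a real solution with $|\la^{(n)}-\la^{(n-1)}|=\OO(2^{-n_{n-1}})$.

We make all the choices by a fixed rule, so that stage $n$ depends only on $c_{i_0},\dots,c_n$. Let $\la(\cc)=\lim\la^{(n)}$. From now on $x_i,\xi_i,E_i,Q_i,\Lambda_i$ denote the limits of their values at stage $n$ and parameter $\la^{(n)}$. The bound on $\la(\cc)$ and statement (b) follow from the estimates above.

The $i$-th equation is exact at stage $i+7$. Thus $E_i=\bar Q_i\ga_i^2c_i+\OO(2^{-n_{i+7}})$. Since $(3/2)^7>17$, the error is at most $\eps_i\ga_i^2$. Also $Q_i=\bar Q_i+\OO(2^{-n_{i-1}})$, and the value of $\Lambda_i$ used to define $\ga_{i+1}$ has relative error $\OO(N_i2^{-n_i})$. Therefore
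\begin{equation}\label{eq:limit}
\frac{Q_i\ga_i^2}{\Lambda_i\ga_{i+1}}=1+\OO(\eps_i),\qquad
\frac{E_i}{\Lambda_i\ga_{i+1}}=c_i+\OO\big(\eps_i(1+|c_i|)\big).
\end{equation}

\smallskip\noindent{\bf The return map.}
Let $P=(x,B_{u_i}(x,y))$ be as in (a). Its coordinate in the fold is $\xi=\xi_i+\ga_iz$, and $\ga_i|z|\le C\ga_i\ga_{i+1}^{-1/2}\le\eps_i$. We look for a zero $x'\in\D$ of the function $\Upsilon(x')=\Delta^{j(i)}_{u_i,w_i}(\xi,x',y)$. Replacing $y$ by $0$ changes $\Upsilon$ by $\OO(2^{-19n_i})\le\eps_i\ga_i^2$, and it changes $\Upsilon'$ by a factor $1+\OO(\eps_i)$. Taylor's formula at $\xi_i$, together with \eqref{eq:Delta} and \eqref{eq:limit}, gives
\begin{align*}
\Upsilon(x_{i+1})&=\Lambda_i\ga_{i+1}\Big(z^2+c_i+\OO\big(\eps_i(1+|z|^2+|c_i|)\big)\Big),\\
\Upsilon'(x')&=-\frac{\Lambda_i}r\Big(1+\OO\big(\eps_i+\eta|x'-x_{i+1}|\big)\Big).
\end{align*}
By hypothesis $r|\Upsilon(x_{i+1})|/\Lambda_i\le0.51$, and $|x_{i+1}|<1/40$. By Rouch\'e's theorem $\Upsilon$ has a zero with $|x'-x_{i+1}|<0.6$. So the orbit of $P$ goes through the fold, follows $w_i$ and ends at a point $P'$ with abscissa $x'$. This point is in $\HH_{i+1}$, because $w_i$ ends in $u_{i+1}$. The two displayed formulas show that $|x'-x_{i+1}|\le C(\eps_i+r\ga_{i+1}|z|^2)$, and then they give the estimate in (a).
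\end{proof}

For $P\in\HH_{i_0}$ we write $z_i=z_i(P)$ for the coordinate of its return to $\HH_i$, as long as (a) defines this return. For large $i_0$, statement (a) implies that
\begin{equation}\label{eq:simple}
|z_i|\le6^i\quad\Longrightarrow\quad|z_{i+1}-z_i^2-c_i|\le\sqrt{\eps_i}.
\end{equation}

\section{Proof of Theorem A(a): A wandering Fatou component}\label{sec:a}

The polynomial $g(z)=z^2+3/16$ has an attracting fixed point at $1/4$, with multiplier $1/2$, and a repelling one at $3/4$. If $c_i=3/16$, then \eqref{eq:simple} gives
\begin{equation}\label{eq:trap}
|z_i-\tfrac14|\le\tfrac1{10}\quad\Longrightarrow\quad|z_{i+1}-\tfrac14|\le\tfrac35|z_i-\tfrac14|+\sqrt{\eps_i}<\tfrac1{10}.
\end{equation}
Let $\cc^0$ be the constant control $3/16$. The set $\HH_{i_0}$ is the image of $\D^2$ under a real local biholomorphism. So there is an open ball $\B$ with real centre, whose closure lies in the interior of $\HH_{i_0}$ and in $\{|z_{i_0}-1/4|<1/10\}$.

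\begin{proof}[Proof of Theorem A(a)]
Take $\la=\la(\cc^0)$, which is arbitrarily small if $i_0$ is large. Let $S$ be the corresponding secant map. By \eqref{eq:trap}, all the points of $\B$ make all the returns, at common times $t_i$ of $S$. So the images $S^k(\B)$ stay in a compact subset of $\C^2$ which is free of poles. They are open, because $F_\la$ is a local biholomorphism. By Montel's theorem they lie in the Fatou set. Moreover, the diameter of $S^{t_i}(\B)$ is $\OO(\ga_i+2^{-19n_i})$, which tends to $0$.

Fix $P\in\B$ and $m\ge1$. The point $S^{t_i}(P)$ is in a fold box. Since $|w_i|\to\infty$, for large $i$ the point $S^{t_i+mL}(P)$ is in one of the two enlarged horseshoe boxes. Hence
\begin{equation}\label{eq:apart}
\liminf_{i\to\infty}\operatorname{dist}\big(S^{t_i}(P),S^{t_i+mL}(P)\big)>0 .
\end{equation}
In particular the orbit of $P$ does not tend to a fixed point or to a cycle.

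Suppose that $S^k(\B)$ and $S^{k+m}(\B)$ lie in the same Fatou component $\Omega$, and fix $l\ge0$. Every limit function of the sequence $S^{t_i+l-k}$ on $\Omega$ is constant on the open set $S^k(\B)$, and hence on $\Omega$. So the distance between $S^{t_i+l}(P)$ and $S^{t_i+l+m}(P)$ tends to $0$. Adding these distances for $l=0,m,\dots,(L-1)m$ contradicts \eqref{eq:apart}. Thus the component which contains $\B$ is wandering.
\end{proof}

\section{Proof of Theorem A(b): Boundaries of positive measure}\label{sec:b}

By Lemma \ref{lem:boundary} it is enough to find a control for which the closure of $W^s_\la$ has positive volume and the closure of $W^s_\la\cap\R^2$ has positive area. We change the control $\cc^0$ infinitely many times, at later and later indices. Each change makes $W^s_\la$ enter one more small open subset of $\B$, while almost all the remaining points go on returning to the folds.

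We only consider controls which agree with $\cc^0$ for so long that $\overline\B$ still lies in $\HH_{i_0}$; see Proposition \ref{prop:control}(b). A control is {\it calm} if $c_i=3/16$ for all large $i$. For a calm control put
\[
U(\cc)=\{P\in\B\mid |z_i(P)|<6^i\text{ for all }i,\text{ and }z_i(P)\to1/4\}.
\]
This set is open by \eqref{eq:trap}, and $U(\cc^0)=\B$. The first lemma gives a linearizing coordinate on it.

\begin{lemma}\label{lem:koenigs}
Let $\cc$ be calm.
\begin{enumerate}
\item[(a)] The functions $\Psi_i=2^i(z_i-1/4)$ converge locally uniformly on $U(\cc)$ to a real holomorphic function $\Psi$, which is not constant on any open set.
\item[(b)] Let $K\subset U(\cc)$ be compact. Let $\cc'$ be any control which agrees with $\cc$ for $i<k$, and let $z_i'$ be its coordinates. If $k$ is large, then $|z_i'|<6^i$ on $K$ for $i\le k$. Moreover $2^k(z_k'-1/4)\to\Psi$ as $k\to\infty$, uniformly on $K$ and in $\cc'$.
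\end{enumerate}
\end{lemma}

\begin{proof}
When $c_i=3/16$ and $|z_i|\le6^i$, \eqref{eq:simple} reads
\begin{equation}\label{eq:Psi}
\Psi_{i+1}=\Psi_i+2^{1-i}\Psi_i^2+\OO(2^i\sqrt{\eps_i}).
\end{equation}
By \eqref{eq:trap}, $z_i-1/4=\OO(0.6^i)$ locally uniformly. So the increments in \eqref{eq:Psi} are $\OO(0.72^i)$, and $\Psi_i$ converges. By induction, \eqref{eq:Psi} also has the following consequence.

\smallskip\noindent{\bf Claim.} {\it Given $R,\delta>0$, if $n$ is large and $|\Psi_n|\le R$, then $|\Psi_i-\Psi_n|\le\delta$ for $i\ge n$, as long as the control stays equal to $3/16$.}
\smallskip

For large $n$, the limit of $\Psi_i$ is defined for all orbits which start in the connected open set $\operatorname{int}\HH_n\cap\{|z_n-1/4|<1/10\}$. By the Claim it is not constant there, since $\Psi_n$ takes the values $0$ and $1$. Locally, $\Psi$ is the composition of this limit with a biholomorphic iterate of $F_\la$. This proves (a).

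For (b), fix a large $n$. By Proposition \ref{prop:control}(b), $z'_i\to z_i$ on $K$ for $i\le n$, as $k\to\infty$. From time $n$ to time $k$ apply the Claim to both controls.
\end{proof}

The next lemma detects points of $W^s_\la$.

\begin{lemma}\label{lem:detect}
Assume that $c_i=3/16$ for $i\ge k$. Let $\iota:D(3/4,1/8)\to\B$ be holomorphic. Assume that the points of its image make the returns up to $\HH_k$, with $|z_k(\iota(z))-z|\le1/100$. Then the image of $\iota$ meets $W^s_\la$. If $\iota$ is real, it meets $W^s_\la\cap\R^2$.
\end{lemma}

\begin{proof}
The points with itinerary $+--+^\infty$ form a real holomorphic graph $x=x_*+\OO(\eta)$ over $y\in\D$, contained in $W^s_\la$. Here $x_*=\lim A^0_{+--+^l}(0)$ lies in $[0.2,0.3]$.

For a large $n$ put $\zeta_n=(x_*-x_n)/(r\ga_n)$, and $\zeta_i=\sqrt{\zeta_{i+1}-3/16}$ for $k\le i<n$. All these numbers are at least $3/4$. Since $\zeta_i\le\sqrt{\zeta_{i+1}}$ and $\ga_i\ga_{i+1}^{-1/2}$ is small, backward induction gives $r\ga_i\zeta_i\le0.35$. Also $\log\zeta_i\le C2^{i-n}(3/2)^n$, so $\zeta_i\le2$ for $i\le n/3$. The inverse branch of $g$ contracts $[3/4,2]$ towards $3/4$. Hence $\zeta_k\to3/4$ as $n\to\infty$.

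Let $\Omega_i=D(\zeta_i,\zeta_i/10)$. We claim that for $k\le i\le n$ there is a holomorphic map $\iota_i$ from $\Omega_i$ into the image of $\iota$ with $z_i\circ\iota_i=\mathrm{id}$. For $i=k$ this follows from Rouch\'e's theorem, since $\Omega_k\subset D(3/4,1/10)$. Assume that it holds for some $i<n$. On $\Omega_i$ we have $r\ga_{i+1}|z|^2\le1.21\cdot0.35<1/2$. So Proposition \ref{prop:control}(a) applies and, as $\eta$ and $\eps_i$ are small, it gives
\[
|z_{i+1}\circ\iota_i-g|\le0.05\,\zeta_i^2 .
\]
On $\partial\Omega_i$ we have $|g-\zeta_{i+1}|\ge0.19\,\zeta_i^2$, while the radius of $\Omega_{i+1}$ is less than $0.134\,\zeta_i^2$. By Rouch\'e's theorem $z_{i+1}\circ\iota_i$ takes each value in $\Omega_{i+1}$ exactly once. Composing $\iota_i$ with its inverse gives $\iota_{i+1}$. By uniqueness, all the $\iota_i$ are real if $\iota$ is real.

The return of $\iota_n(\Omega_n)$ to $\HH_n$ is a holomorphic graph over a disc with centre $x_*$ and radius greater than $1/100$, with values in $\D$. By Rouch\'e's theorem it meets the graph $x=x_*+\OO(\eta)$ at exactly one point. This point is real if $\iota$ is real.
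\end{proof}

We come to the inductive step. It uses the fact that the basin of the parabolic fixed point $1/2$ of $f(z)=z^2+1/4$ contains a small sector around every direction except the positive real one \cite[\S10]{Mil}. Thus $f$ can separate a point from a set of almost full measure.

\begin{lemma}\label{lem:cut}
Let $\cc$ be calm, let $K\subset U(\cc)$ be compact, let $V$ be an open set which meets $K$, and let $\delta>0$. For every large $k$ there are a calm control $\cc'$, equal to $\cc$ for $i<k$, and a compact set $K'\subset K\cap U(\cc')$ such that:
\begin{enumerate}
\item[(a)] $K\setminus K'$ has volume less than $\delta$, and $(K\setminus K')\cap\R^2$ has area less than $\delta$.
\item[(b)] $V$ meets $W^s_{\la(\cc')}$. If $V$ meets $K\cap\R^2$, then $V$ meets $W^s_{\la(\cc')}\cap\R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent{\bf The set to be removed.}
By Lemma \ref{lem:koenigs}(a) there is $P_0\in V\cap U(\cc)$ with $d\Psi(P_0)\ne0$. We take it real if $V$ meets $K\cap\R^2$. Choose $a\in\R$ as follows. If $\Psi(P_0)\notin\R$, let $a=\operatorname{Re}\Psi(P_0)$. Otherwise take $a\ne\Psi(P_0)$ very close to $\Psi(P_0)$. In both cases $h=(\Psi(P_0)-a)^2$ is real and non-zero. The real holomorphic function
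\[
\chi=(\Psi-a)^2-h
\]
satisfies $\chi(P_0)=0$ and $d\chi(P_0)\ne0$.

The set $\{\chi\in(-\infty,0]\}$ has zero volume, since on it $\Psi$ takes values in the union of two lines. Its real points are those with $(\Psi-a)^2\le h$. There are none if $h<0$. If $h>0$, their area in $K$ tends to $0$ as $a\to\Psi(P_0)$, because the real level sets of $\Psi$ have zero area. So there is a compact set $K'\subset K$ which satisfies (a) and on which $\chi\notin(-\infty,0]$.

\smallskip\noindent{\bf A finite composition of quadratic polynomials.}
Fix $\beta>0$ so small that the compact set $\frac12-\beta^2\chi(K')$ lies in the parabolic basin of $f$. Let $\delta_m>0$ be defined by $f^m(\frac12+\delta_m)=\frac34$; then $\delta_m\to0$. Put
\[
\Theta=g^{m'}\circ f^m\big(\tfrac12+\delta_m-\beta^2\chi\big).
\]
We first fix $m$ large, and then $m'$. As $m\to\infty$, the function $f^m(\frac12+\delta_m-\beta^2\chi)$ tends to $1/2$ uniformly on $K'$, and $g$ attracts a neighbourhood of $1/2$ to $1/4$. So we can arrange that
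\begin{equation}\label{eq:Theta}
|\Theta-\tfrac14|<\tfrac1{20}\quad\text{on }K'.
\end{equation}
At $P_0$ the function $f^m(\frac12+\delta_m-\beta^2\chi)$ equals $3/4$ and has non-zero differential. So it has a local inverse on a complex line through $P_0$, and we can take this line real if $P_0$ is real. The inverse branch of $g$ contracts $D(3/4,1/8)$ to $3/4$. Hence, for large $m'$, there is a holomorphic map
\[
\iota:D(3/4,1/8)\to V\cap U(\cc),\qquad\Theta\circ\iota=\mathrm{id},
\]
which is real if $P_0$ is real.

\smallskip\noindent{\bf The new control.}
Let $c_i'=c_i$ for $i<k$, and
\[
c'_k=2^k\beta-\tfrac1{16},\qquad c'_{k+1}=-4^k\beta^2-\beta a,\qquad c'_{k+2}=-\tfrac12-\delta_m-\beta^2h .
\]
Let the next $m$ terms be $1/4$, and all the later ones $3/16$. For large $k$ this is a calm control. Apply Lemma \ref{lem:koenigs}(b) to the union of $K'$ and the image of $\iota$, and then use \eqref{eq:simple}. Uniformly on that union, as $k\to\infty$,
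\begin{align*}
z'_k&=\tfrac14+2^{-k}(\Psi+o(1)),&z'_{k+1}&=2^k\beta+2^{-k-1}(\Psi+o(1)),\\
z'_{k+2}&=\beta(\Psi-a)+o(1),&z'_{k+3}&=-\big(\tfrac12+\delta_m-\beta^2\chi\big)+o(1).
\end{align*}
Since $f$ is even, $z'_{k'}=\Theta+o(1)$ for $k'=k+3+m+m'$. All the intermediate values satisfy $|z_i'|<6^i$. For large $k$, \eqref{eq:Theta} and \eqref{eq:trap} give $K'\subset U(\cc')$. Lemma \ref{lem:detect}, applied at time $k'$, gives (b).
\end{proof}

\begin{proof}[Proof of Theorem A(b)]
Let $K_0\subset\B$ be a closed ball with real centre. Let $\delta_0$ be the minimum of the volume of $K_0$ and the area of $K_0\cap\R^2$. Let $V_1,V_2,\dots$ be a basis of open sets of $\C^2$.

Starting from $\cc^0$ and $K_0$, we define calm controls $\cc^l$ and compact sets $K_l\subset K_{l-1}\cap U(\cc^l)$. If $V_l$ does not meet $K_{l-1}$, we change nothing. Otherwise we apply Lemma \ref{lem:cut} to $\cc^{l-1}$, $K_{l-1}$ and $V_l$, with $\delta=2^{-l-1}\delta_0$ and with $k\ge l$. Conclusion (b) of that lemma is an open condition on the parameter. By Proposition \ref{prop:control}(b), it therefore holds for every control which agrees with $\cc^l$ up to some index. In all later steps we take $k$ beyond that index.

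Each term of $\cc^l$ is eventually constant in $l$, so the $\cc^l$ converge to a control $\cc^\infty$. Put $\la=\la(\cc^\infty)$ and $K_\infty=\bigcap K_l$. The volume of $K_\infty$ and the area of $K_\infty\cap\R^2$ are at least $\delta_0/2$. Every $V_l$ which meets $K_\infty$ meets $W^s_\la$, and every $V_l$ which meets $K_\infty\cap\R^2$ meets $W^s_\la\cap\R^2$. By Lemma \ref{lem:boundary},
\[
K_\infty\subset\overline{W^s_\la}\subset\bigcap_\alpha\partial\A(\alpha),\qquad
K_\infty\cap\R^2\subset\overline{W^s_\la\cap\R^2}\subset\bigcap_\alpha\partial\A_\R(\alpha).
\]
The chart $\Xi_\la$ is a real polynomial automorphism, so it preserves positivity of area and of volume. Finally, $|\la|\le\eps_{i_0}$ is as small as we wish.
\end{proof}

\end{document}
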